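\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\La{\Lambda}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\bk{{\bf k}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{Determinant Formula and Completeness\\ for the Trace Solutions of $sl_N$ qKZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the trace of $n$ type I and $n$ type II intertwining operators over the level one modules of $U_q(\widehat{sl}_N)$. Its determinant on each weight subspace is expressed as an explicit determinant of theta functions. It follows that the trace gives a basis of solutions of the qKZ equation for every $0<|q|<1$, every step $0<|x|<1$ and every twist. This removes the genericity assumption from a theorem of Nakayashiki and proves his conjecture on the physical value $x=q^2$.
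\end{abstract}

\section{Introduction}

This paper concerns those solutions of the quantized Knizhnik--Zamolodchikov (qKZ) equation which come from solvable lattice models, the traces of intertwining operators.

The equation is due to Frenkel and Reshetikhin \cite{FR}. For $U_q(sl_2)$ and generic parameters, Tarasov and Varchenko \cite{TV} constructed a basis of hypergeometric solutions and computed its determinant. A determinant formula for $U_q(sl_N)$ at $|q|=1$ is in \cite{MTT}. Form factors require level zero, which is not generic; for the rational $sl_2$ equation it is treated in \cite{NPT,T}.

Let $V={\bf C}^N$, let $\bar R$ be the trigonometric R matrix and let $y^H$ be an element of the Cartan torus. Put
$$
K_a(\zeta)=\bar R_{a+1,a}\Big(\frac{\zeta_{a+1}}{x\zeta_a}\Big)\cdots\bar R_{na}\Big(\frac{\zeta_n}{x\zeta_a}\Big)\,(y^H)_a\,
\bar R_{1a}\Big(\frac{\zeta_1}{\zeta_a}\Big)\cdots\bar R_{a-1,a}\Big(\frac{\zeta_{a-1}}{\zeta_a}\Big).
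$$
The qKZ equations with values in $V^{\ot n}$ and in its dual are
\begin{equation}\label{qkz}
F(\dots,x\zeta_a,\dots)=K_a(\zeta)F(\zeta),\qquad
F^*(\dots,x\xi_a,\dots)=F^*(\xi)K_a(\xi)^{-1}.
\end{equation}
If $x^N=q^{2(k+N)}$, their levels are $-k-2N$ and $k$. Their meromorphic solutions form vector spaces ${\cal S}$ and ${\cal S}^*$ over the field of $x$-periodic meromorphic functions.

Nakayashiki \cite{N} studied the $N^n\times N^n$ matrix
$$
G(\zeta|\xi)=(\mbox{scalar})\sum_{i=0}^{N-1}\tr_{V(\La_i)}\big(x^Dy^H\Phi(\zeta_1)\cdots\Phi(\zeta_n)\Psi^*(\xi_1)\cdots\Psi^*(\xi_n)\big),
$$
whose columns lie in ${\cal S}$ and whose rows lie in ${\cal S}^*$. By setting $x=0$ and then $q=1$ he showed that $\det G$ is not the zero function of $\zeta,\xi,x,q$. Hence the columns and the rows are bases when $(x,q,y)$ and the auxiliary variables are generic. The argument does not decide any prescribed $x\ne0$. He conjectured that $\det G\not\equiv0$ at $x=q^2$, where the trace gives correlation functions and form factors, and verified this for $N=2$, $n\le3$. We know of no later progress on the conjecture.

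We prove the following for all $N$, $n$, $0<|q|<1$, $0<|x|<1$ and $y$.
\begin{enumerate}
\item The trace continues meromorphically to the whole range $|x|<1$, with an explicit denominator (Theorem \ref{hol}). The integral formula of \cite{N} covers $|x|^N<|q|^2$.
\item Its determinant is an explicit determinant of theta functions (Theorem \ref{det}), which never vanishes identically in $\zeta,\xi$ (Theorem \ref{nonv}). In particular the conjecture holds.
\item The columns form a basis of ${\cal S}$ for every $\xi$ at which the denominator is nonzero. The rows form a basis of ${\cal S}^*$ for every such $\zeta$ which contains no wheel. Wheels exist only if $q^{2r}\in x^{N{\bf Z}}$ for some $2\le r\le n$. At $x=q^2$ the absence of wheels is also necessary (Corollary \ref{basis}).
\end{enumerate}

The reduction of the determinant to one extremal component, and the calculation of this component at $x=0$, come from \cite{N}. For $x\neq0$ the component is a nontrivial integral. We show that its terms of large dominant weight factorize to high order in $x$, and that the determinant is covariant under the affine Weyl group. Every coefficient of the determinant can therefore be computed at large weight. A Weyl group symmetry for traces of type I operators is known from \cite{EV}; ours is derived from the loop expansion on a torus (cf.\ \cite{DSZ}). We also use Miki's expression of the $L$-operator by intertwining operators \cite{M}, and a recursion of the kind introduced by Korepin \cite{Kor}. The word wheel is borrowed from \cite{FJMM}.

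Sections 2 and 3 set up the notation and the intertwining operators, and section 4 defines the trace. Section 5 contains the main results and their proofs, apart from two propositions which are proved in sections 7 and 8. Section 6 is an example. The analytic continuation is carried out in section 9. The appendix lists the bosonic formulae we need.

\section{Preliminary}

Fix $N\ge2$ and $0<|q|<1$. The algebra $U'_q(\widehat{sl}_N)$ has generators $e_i,f_i,t_i=q^{h_i}$ $(i\in{\bf Z}/N)$, with $\Delta(e_i)=e_i\ot1+t_i\ot e_i$ and $\Delta(f_i)=f_i\ot t_i^{-1}+1\ot f_i$.

The weight lattice $\bar P$ of $sl_N$ is spanned by $\ep_0,\dots,\ep_{N-1}$, with $(\ep_i|\ep_j)=\delta_{ij}-1/N$. The $\alpha_i=\ep_{i-1}-\ep_i$ $(i\in{\bf Z}/N)$ span the root lattice $\bar Q$, and $\rho$ is the Weyl vector. The evaluation module $V_\zeta$ has a basis $v_j$ of weights $\ep_j$, and the nonzero actions of $e_i,f_i$ are $e_iv_i=\zeta v_{i-1}$, $f_iv_{i-1}=\zeta^{-1}v_i$. Throughout
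$$
z=\zeta^N,\quad u=\xi^N,\quad p=x^N,\quad X=\prod_{a=1}^n\xi_a/\zeta_a,
$$
$$
(t;s)_\infty=\prod_{r\ge0}(1-s^rt),\quad (t)_\infty=(t;p)_\infty,\quad\theta(t)=(t)_\infty(p/t)_\infty,
$$
and $\omega$ denotes any $N$-th root of $q$.

The twist $y$ is a homomorphism $\bar P\to{\bf C}^*$, $\beta\mapsto y^\beta$, and $y^H$ acts by $y^\beta$ on vectors of weight $\beta$. For $\mu\in\bar P$ we write $t^{N\mu}$ for the homomorphism $\beta\mapsto t^{N(\mu|\beta)}$.

Let $\cH=\bigoplus_{i=0}^{N-1}V(\La_i)$ be the sum of the level one irreducible highest weight modules. The principal degree $D$ is $0$ on each $|\La_i\rangle$ and is raised by one by each $f_j$. By \cite{FJ}, each $sl_N$ weight space $\cH_\beta$ $(\beta\in\bar P)$ is a copy of the Fock space ${\cal B}$ of $N-1$ bosons. On its part of oscillator degree $\ell$ we have $D=D(\beta)+N\ell$, where $D(\beta)=\frac N2(\beta|\beta)-(\rho|\beta)$. Note that $D(\ep_j)=j$ and
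\begin{equation}\label{Dadd}
D(\beta+\mu)=D(\beta)+D(\mu)+N(\beta|\mu).
\end{equation}
Consequently
\begin{equation}\label{Theta}
\Theta(y)=\sum_{\beta\in\bar P}x^{D(\beta)}y^\beta
\quad\mbox{satisfies}\quad
\Theta(yx^{N\mu})=x^{-D(\mu)}y^{-\mu}\Theta(y)\quad(\mu\in\bar P).
\end{equation}

\section{Intertwining operators}

Let $\check R=P\bar R$, where $P$ is the permutation. It fixes $v_j\ot v_j$, and for $i\ne j$
$$
\check R(\zeta)(v_i\ot v_j)={\sf b}(\zeta)\,v_j\ot v_i+\frac{(1-q^2)\zeta^{(i-j)\bmod N}}{1-q^2z}\,v_i\ot v_j,
\qquad {\sf b}(\zeta)=\frac{q(1-z)}{1-q^2z}.
$$
The intertwiners $\Phi(\zeta):V(\La_{i+1})\to V(\La_i)\ot V_\zeta$ and $\Psi^*(\xi):V_\xi\ot V(\La_i)\to V(\La_{i+1})$ have components $\Phi_j,\Psi^*_j$, normalized by $\langle\La_i|\Phi_i|\La_{i+1}\rangle=\langle\La_{i+1}|\Psi^*_i|\La_i\rangle=1$. Their targets are completed. Conjugation by $x^D$ multiplies their arguments by $x$. Put
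$$
g(t)=\frac{(qt;q^{2N})_\infty}{(q^{2N-1}t;q^{2N})_\infty},
$$
\begin{align*}
A_n(\zeta|\xi)={}&\prod_{a<b}\frac{(\zeta_b/\xi_a)^{N-1}}{g(qz_b/z_a)g(q^{-1}u_b/u_a)}\prod_{a,b}g(u_b/z_a)\\
&\times\Phi(\zeta_1)\cdots\Phi(\zeta_n)\Psi^*(\xi_1)\cdots\Psi^*(\xi_n).
\end{align*}
This is an intertwiner from $V_{\xi_1}\ot\cdots\ot V_{\xi_n}\ot\cH$ to $\cH\ot V_{\zeta_1}\ot\cdots\ot V_{\zeta_n}$. For words $I,J\in\{0,\dots,N-1\}^n$, its component $A^I_J$ is the one containing $\Phi_{I_a}(\zeta_a)$ and $\Psi^*_{J_a}(\xi_a)$. Our $\xi_a$ are numbered in the order opposite to that of \cite{N}.

We quote two known facts. The first is the set of commutation relations (\cite{DO}; \cite[sections 3 and 5]{N}), valid for analytically continued matrix elements. With $s_a$ the transposition $(a,a+1)$, they read
\begin{gather}
g(u/z)\Phi(\zeta)\Psi^*(\xi)=(\xi/\zeta)^{N-1}g(z/u)\Psi^*(\xi)\Phi(\zeta),\label{mixed}\\
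\begin{aligned}
A_n(s_a\zeta|\xi)&=\check R_{a,a+1}(\zeta_a/\zeta_{a+1})A_n(\zeta|\xi),\\
A_n(\zeta|s_a\xi)&=A_n(\zeta|\xi)\check R_{a,a+1}(\xi_{a+1}/\xi_a).
\end{aligned}\label{exch}
\end{gather}
For the second, call $(I,J)$ {\it extremal} if $I$ is weakly increasing and $J$ is $I$ reversed. Put
$$
{\sf m}^I_J(\beta)=\prod_a\zeta_a^{-I_a-N(\beta|\ep_{I_a})}\xi_a^{J_a+N(\beta|\ep_{J_a})}.
$$
By \cite[Proposition 3]{N}, for extremal $(I,J)$,
\begin{equation}\label{hh}
\langle\La_i|A^I_J|\La_i\rangle=c\ {\sf m}^I_J(\La_i)\,
\frac{\prod_{I_a<J_b}(z_a-qu_b)\prod_{I_a>J_b}(u_b-qz_a)}{\prod_{I_a<I_b}(z_a-q^2z_b)\prod_{J_a>J_b}(u_b-q^2u_a)}.
\end{equation}
Here $c$ is a constant, equal to $1$ if $n=1$ \cite{DO}. Products such as $\prod_{I_a<J_b}$ run over all pairs $(a,b)$ satisfying the condition.

\begin{lem}\label{poly}
All matrix elements of $\prod_{a<b}(z_a-q^2z_b)(u_b-q^2u_a)\,A_n$ are Laurent polynomials in $\zeta,\xi$.
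\end{lem}

\pf The intertwining property expresses every matrix element, with Laurent polynomial coefficients, by those between $\langle\La_i|$ and $|\La_i\rangle$. Let $\varphi^I_J$ be the latter, multiplied by $X^i\prod_a\zeta_a^{I_a}\xi_a^{-J_a}$. By (\ref{hh}) the extremal $\varphi^I_J$ are Laurent polynomials in $z,u$. If $I_a<I_{a+1}$, respectively $J_a>J_{a+1}$, then (\ref{exch}) gives
\begin{align*}
q(z_{a+1}-z_a)\varphi^{s_aI}_J&=(z_a-q^2z_{a+1})\varphi^I_J(s_az)-(1-q^2)z_a\varphi^I_J,\\
q(u_a-u_{a+1})\varphi^I_{s_aJ}&=(u_{a+1}-q^2u_a)\varphi^I_J(s_au)-(1-q^2)u_a\varphi^I_J.
\end{align*}
The right hand sides vanish at $z_a=z_{a+1}$ and at $u_a=u_{a+1}$ respectively, so induction applies.\qed

The next lemma is a form of Miki's construction \cite{M}.

\begin{lem}\label{miki}
The operator $L(\zeta)=A_1(\zeta|\omega\zeta)$ has the form $\sum_{r\ge0}L_r\zeta^{-r}$, where $L_r$ lowers $D$ by $r$ and
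$$
L_0(v_j\ot w)=\omega^{j+N(\beta|\ep_j)}\,w\ot v_j\qquad(w\in\cH_\beta).
$$
At $\xi_n=\omega\zeta_n$ we have $A_n=A_{n-1}L(\zeta_n)$.
\end{lem}

\pf For $w=|\La_i\rangle$ the exponent of $\omega$ is $(j-i)\bmod N$. Since $\omega^N=q$, the map $v_j\ot|\La_i\rangle\mapsto\omega^{(j-i)\bmod N}|\La_i\rangle\ot v_j$ commutes with every $e_k$. By (\ref{hh}) it agrees with $L$ in degree zero. The part of lowest degree of their difference is killed by all $e_k\ot1$, so the difference is zero. The assertions on $L$ now follow by induction on the degree of $w$ from
$$
L(v\ot f_kw)=(f_k\ot t_k^{-1}+1\ot f_k)L(v\ot w)-L(f_kv\ot t_k^{-1}w).
$$
Finally (\ref{mixed}) gives
$$
A_n=\prod_{a<n}\frac{g(u_n/z_a)g(z_n/u_a)}{g(qz_n/z_a)g(q^{-1}u_n/u_a)}\,A_{n-1}A_1(\zeta_n|\xi_n),
$$
and the scalar is $1$ at $u_n=qz_n$.\qed

\section{Trace of intertwining operators}

We define a formal power series in $x$ by
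$$
\cG=\cG_n(\zeta|\xi|y)=\frac{(p)_\infty^{N-1}}{\Omega_n}\tr_{\cH}(x^Dy^HA_n),\qquad
\Omega_n=\prod_{r\ge1}\prod_{a,b}\frac{g(qp^rz_b/z_a)g(q^{-1}p^ru_b/u_a)}{g(p^ru_b/z_a)g(p^rz_a/u_b)}.
$$
Apart from the numbering of the $\xi_a$, this is the function $\bar G$ of \cite{N} multiplied by a monomial and by a function of $p$ without zeros or poles in $|p|<1$. It inherits (\ref{exch}). Put
$$
E_\pm(z)=\prod_{a<b}(q^{\pm2}z_b/z_a)_\infty(q^{\pm2}pz_a/z_b)_\infty,\qquad\tilde\cG=E_+(z)E_-(u)\cG.
$$
By Lemma \ref{poly} the coefficients of $\tilde\cG$ are Laurent polynomials on the torus ${\bf T}=({\bf C}^*)^{2n+N-1}$ of the variables $(\zeta,\xi,y)$. We have
\begin{equation}\label{cyc}
\begin{aligned}
\tilde\cG(x^{-1}\zeta_1,\zeta_2,\dots,\zeta_n|\xi)^{I}_J&=y^{-\ep_{I_1}}X^{1-N}\tilde\cG(\zeta_2,\dots,\zeta_n,\zeta_1|\xi)^{I_2\cdots I_nI_1}_J,\\
\tilde\cG(\zeta|\xi_1,\dots,\xi_{n-1},x\xi_n)^I_J&=y^{-\ep_{J_n}}X^{1-N}\tilde\cG(\zeta|\xi_n,\xi_1,\dots,\xi_{n-1})^I_{J_nJ_1\cdots J_{n-1}}.
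\end{aligned}
\end{equation}
These are identities of formal series. Indeed, if the operators stand in any order, with arguments $\eta_1,\dots,\eta_{2n}$, the trace is a power series in $\eta_2/\eta_1,\dots,\eta_{2n}/\eta_{2n-1},x\eta_1/\eta_{2n}$, and it is cyclic in this ring. Up to a monomial and a constant, the scalar in $\tilde\cG$ is a product over $a<b$ of factors $\kappa(\eta_b/\eta_a)\kappa(x\eta_a/\eta_b)$, where the power series $\kappa$ depends only on the pair of types. It lies in the same ring and is cyclically invariant. It remains to apply (\ref{mixed}) to each coefficient of $x$.

\begin{theo}\label{hol}
The series $\tilde\cG$ converges to a holomorphic function on $\{|x|<1\}\times{\bf T}$.
\end{theo}

The proof is in section \ref{cont}. From (\ref{exch}) and (\ref{cyc}) we get
\begin{equation}\label{shift}
\cG(\dots,x\zeta_a,\dots|\xi)=(X/x)^{N-1}K_a(\zeta)\,\cG,\qquad
\cG(\zeta|\dots,x\xi_a,\dots)=X^{1-N}\cG\,K_a(\xi)^{-1}.
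\end{equation}
Let $\vartheta(t)=\sum_{m\in{\bf Z}}x^{m(m-1)/2}t^m$ and $G=\vartheta(X)^{1-N}\cG$. Then the columns and the rows of $G$ solve (\ref{qkz}).

\section{Determinant formula and completeness}

Fix $\bk=(k_0,\dots,k_{N-1})$ with sum $n\ge1$. Let ${\cal I}$ be the set of words in which each $j$ occurs $k_j$ times. Let $d=|{\cal I}|$, and let $\nu$ be the number of $I\in{\cal I}$ with $I_1<I_2$ ($\nu=0$ if $n=1$). The matrix $\cG$ preserves weights, and $\det_\bk\cG$ denotes the determinant of its block $(\cG^I_J)_{I,J\in{\cal I}}$. Define
\begin{gather*}
\cD_{IJ}=\prod_a\zeta_a^{-I_a}\xi_a^{J_a}\prod_{I_a<J_b}\theta\Big(\frac{qu_b}{z_a}\Big)\prod_{I_a>J_b}\theta\Big(\frac{u_b}{qz_a}\Big)\ \Theta\Big(y\prod_a\xi_a^{N\ep_{J_a}}\zeta_a^{-N\ep_{I_a}}\Big),\\
Z_\bk(\zeta|\xi|y)=\prod_{a<b}\Big(\frac{z_az_b}{u_au_b\,\theta(z_a/z_b)\theta(u_a/u_b)}\Big)^{\nu}\det(\cD_{IJ})_{I,J\in{\cal I}}.
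\end{gather*}

\begin{theo}\label{det}
For all $0<|q|<1$, $|x|<1$ and $y$,
$$
{\det}_\bk\,\cG=\frac{Z_\bk(\zeta|\xi|y)}{E_+(z)^\nu E_-(u)^\nu}.
$$
\end{theo}

We say that $\zeta$ {\it contains a wheel} if there are $r\ge2$ distinct indices $a_s$ $(s\in{\bf Z}/r)$ with $z_{a_{s+1}}\in q^2z_{a_s}p^{\bf Z}$ for all $s$. The same term is used for $\xi$.

\begin{theo}\label{nonv}
Let $0<|q|<1$, $0<|x|<1$ and $y$ be arbitrary. Then $Z_\bk$ is holomorphic in $(\zeta,\xi)\in({\bf C}^*)^{2n}$, and the following hold.

{\rm(i)} If $\zeta$ contains no wheel, then $Z_\bk(\zeta|\cdot|y)\not\equiv0$. If $\xi$ contains no wheel, then $Z_\bk(\cdot|\xi|y)\not\equiv0$.

{\rm(ii)} If $x=q^2$, all $k_j\ge1$ and $\zeta$ contains a wheel, then $Z_\bk(\zeta|\cdot|y)\equiv0$.
\end{theo}

\begin{cor}\label{basis}
Let $0<|q|<1$, $0<|x|<1$ and $y$ be arbitrary.

{\rm(a)} $\det G$ does not vanish identically in $\zeta,\xi$. In particular this is so at $x=q^2$.

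{\rm(b)} For every $\xi$ with $E_-(u)\ne0$, the columns of $G(\cdot|\xi)$ form a basis of ${\cal S}$.

{\rm(c)} Let $E_+(z)\ne0$. If $\zeta$ contains no wheel, the rows of $G(\zeta|\cdot)$ form a basis of ${\cal S}^*$. For $x=q^2$ the converse also holds.
\end{cor}

Theorem \ref{det} rests on two propositions. For $I,J\in{\cal I}$ put
$$
r_I=\prod_{I_a<I_b}\frac{z_b}{(q^2z_b/z_a)_\infty(pz_a/z_b)_\infty},\qquad
r'_J=\prod_{J_a>J_b}\frac{u_a^{-1}}{(q^{-2}u_b/u_a)_\infty(pu_a/u_b)_\infty}.
$$
For the extremal pair $(I,J)$ write
$$
f=\cG^I_J=\sum_\beta x^{D(\beta)}y^\beta f_\beta,\qquad
f^\infty=r_I\,\cD_{IJ}\,r'_J=\sum_\beta x^{D(\beta)}y^\beta f^\infty_\beta .
$$
Both $f_\beta$ and $f_\beta^\infty$ lie in ${\bf C}(\zeta,\xi)[[p]]$.

\begin{pro}\label{deep}
For each $\ell$ there is a $C$ such that $f_\beta\equiv f^\infty_\beta \pmod{p^{\ell+1}}$ whenever $(\alpha_j|\beta)\ge C$ for $1\le j\le N-1$.
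\end{pro}

Let $\sigma=\sum_{I\in{\cal I}}\ep_{I_a}$. This weight does not depend on $a$.

\begin{pro}\label{weyl}
For $\mu\in\bar Q$, the series $\delta(y)=\det_\bk\cG$ satisfies
\begin{equation}\label{qp}
\delta(y)=X^{N(\mu|\sigma)}\big(x^{D(\mu)}y^\mu\big)^d\,\delta(yx^{N\mu}).
\end{equation}
\end{pro}

They are proved in sections \ref{secdeep} and \ref{secweyl}.
\medskip

\noindent{\it Proof of Theorem \ref{det}.}
By Theorem \ref{hol} we may work with formal series. We first make the reduction of \cite[Proposition 1]{N}. Let $\zeta^I$ be $\zeta$ rearranged by the shortest permutation making $I$ weakly increasing. Let $\xi^J$ be $\xi$ rearranged by the shortest permutation making $J$ weakly decreasing. By (\ref{exch}),
$$
\big(f(\zeta^I|\xi^J)\big)_{I,J}=U(\zeta)\,\cG\,U'(\xi),
$$
where $U_{II'}$ is an entry of a product of R matrices, one for each inversion of $I$. Each R matrix removes at most one inversion of a word. So $U_{II'}=0$ unless $I'=I$ or $I'$ has fewer inversions than $I$, and $U_{II}=\prod_{a<b,\,I_a>I_b}{\sf b}(\zeta_a/\zeta_b)$. The same reasoning applies to $U'$. Thus
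\begin{equation}\label{tri}
\det\big(f(\zeta^I|\xi^J)\big)=\prod_{a<b}\big({\sf b}(\zeta_a/\zeta_b){\sf b}(\xi_b/\xi_a)\big)^\nu\,{\det}_\bk\,\cG .
\end{equation}
On the other hand $f^\infty(\zeta^I|\xi^J)=r_I\cD_{IJ}r'_J$ for all $I,J$.

Consider $\det(f(\zeta^I|\xi^J))-\det(f^\infty(\zeta^I|\xi^J))$, and let $c_\gamma$ be its coefficient of $y^\gamma$. Both determinants satisfy (\ref{qp}), the first by Proposition \ref{weyl} and the second by (\ref{Theta}). Hence $c_{\gamma+d\mu}=X^{N(\mu|\sigma)}x^{dD(\mu)+N(\mu|\gamma)}c_\gamma$. Expanding $c_{\gamma+d\mu}$ by rows and using (\ref{Dadd}), we obtain for every $\mu\in\bar Q$
\begin{align*}
X^{N(\mu|\sigma)}c_\gamma=\sum_{\sum_I\beta_I=\gamma}x^{\sum_ID(\beta_I)}
\Big[&\det\big(f_{\beta_I+\mu}(\zeta^I|\xi^J)\big)\\
&-\det\big(f^\infty_{\beta_I+\mu}(\zeta^I|\xi^J)\big)\Big].
\end{align*}
Modulo $p^{\ell+1}$ only finitely many families $(\beta_I)_{I\in{\cal I}}$ contribute, and this finite set does not depend on $\mu$. If all $(\alpha_j|\mu)$, $1\le j\le N-1$, are large, their brackets vanish modulo $p^{\ell+1}$ by Proposition \ref{deep}. As $\ell$ is arbitrary, $c_\gamma=0$.

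So (\ref{tri}) equals $\det\cD\prod_Ir_Ir'_I$. The theorem follows, since
\begin{align*}
\prod_Ir_I\prod_{a<b}{\sf b}(\zeta_a/\zeta_b)^{-\nu}&=E_+(z)^{-\nu}\prod_{a<b}\Big(\frac{z_az_b}{q\,\theta(z_a/z_b)}\Big)^\nu,\\
\prod_Jr'_J\prod_{a<b}{\sf b}(\xi_b/\xi_a)^{-\nu}&=E_-(u)^{-\nu}\prod_{a<b}\Big(\frac{q}{u_au_b\,\theta(u_a/u_b)}\Big)^\nu.
\end{align*}
\qed

\noindent{\it Proof of Theorem \ref{nonv}.}
We use $\theta(pt)=\theta(1/t)=-\theta(t)/t$ and (\ref{Theta}). The shift $\zeta_a\to x^{-1}\zeta_a$ multiplies $\cD_{IJ}$ by
$$
\prod_{b:\,J_b\ne I_a}u_b^{-1}\prod_b\xi_b^{-N(\ep_{I_a}|\ep_{J_b})}=\prod_b\xi_b^{1-N}
$$
and by a monomial in $\zeta$ whose nonzero coefficient and exponents do not depend on $J$. So it only rescales the rows of $\cD$. Likewise a shift of $\xi_b$ rescales the columns. Hence shifts, and permutations of the $\zeta_a$ or of the $\xi_a$, multiply $Z_\bk$ by nonzero monomials.

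If $z_a=z_b$, two rows which differ by exchanging $I_a$ and $I_b$ are proportional. There are $\nu$ disjoint pairs of such rows, so $\det\cD$ vanishes to order at least $\nu$ there, and by shifting also on $z_a\in z_bp^{\bf Z}$. The same holds for $u$. Therefore $Z_\bk$ is holomorphic.

(i) Let $n=1$ and $k_j=1$. We must show that $\Theta(yt^{N\ep_j})\not\equiv0$ in $t$. Each $\beta\in\bar P$ is uniquely $\sum_{i\ne j}m_i\ep_i$. With $m=\sum m_i$ we have
$$
N(\beta|\ep_j)=-m,\qquad D(\beta)=\sum_{i\ne j}\Big(N\binom{m_i}2+im_i\Big)-\binom m2 .
$$
So the coefficient of $t^{-m}$ is $x^{-\binom m2}$ times the coefficient of $s^m$ in
$$
\prod_{i\ne j}\ \sum_{l\in{\bf Z}}p^{\binom l2}(x^iy^{\ep_i}s)^l .
$$
This is a product of nonzero holomorphic functions of $s$, so some coefficient is nonzero.

Let $n\ge2$ and set $\xi_n=\omega\zeta_n$. Then $\cD_{IJ}=0$ for $I_n>J_n$, so $\cD$ is block triangular. In the block $I_n=J_n=j$, the entry is the one for the first $n-1$ variables with twist $y\omega^{N\ep_j}$, multiplied by
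$$
\omega^j\prod_{I_a<j}\theta(q^2z_n/z_a)\prod_{I_a>j}\theta(z_n/z_a)\prod_{J_b>j}\theta(q^2u_b/u_n)\prod_{J_b<j}\theta(u_b/u_n).
$$
Let $\bk(j)$ be $\bk$ with $k_j$ lowered by one. For $n\ge3$ the numbers $\nu$ of the $\bk(j)$ add up to that of $\bk$. Thus, up to a nonzero monomial,
\begin{equation}\label{rec}
Z_\bk\big|_{\xi_n=\omega\zeta_n}=\prod_{a<n}\Big(\theta\Big(\frac{q^2z_n}{z_a}\Big)\theta\Big(\frac{q^2u_a}{u_n}\Big)\Big)^\nu\prod_{j:\,k_j>0}Z_{\bk(j)}(\zeta'|\xi'|y\omega^{N\ep_j}),
\end{equation}
where the prime omits the last variable.

Draw an arrow $a\to b$ if $a\ne b$ and $z_b\in q^2z_ap^{\bf Z}$. If there is no wheel, this graph is acyclic, so some vertex has no outgoing arrow. Renumber it as $n$. Then $\theta(q^2z_n/z_a)\ne0$ for $a<n$. By induction no factor of (\ref{rec}) vanishes identically in $\xi'$. For fixed $\xi$ we argue in the same way with a vertex having no incoming arrow.

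(ii) Now $p=q^{2N}$, so the length of a wheel is a multiple of $N$. After a permutation and shifts we may assume $z_a=q^{2(a-1)}z_1$ for $a\le N$. These $N$ numbers are distinct modulo $p^{\bf Z}$. By continuity it is enough to prove $\det\cD=0$ when the other variables are generic.

Take $I=(N-1,\dots,1,0,I')\in{\cal I}$. For $2\le a\le N$ we have $qu_b/z_a=u_b/qz_{a-1}$. So the factors $\theta$ of $\cD_{IJ}$ with $a\le N$ multiply to $\prod_b\prod_{a<N}\theta(u_b/qz_a)$, which does not depend on $J$. The same applies at
$$
\tilde\zeta=(\zeta_2,\dots,\zeta_N,x\zeta_1,\zeta_{N+1},\dots,\zeta_n),
$$
because $\tilde z_a=q^2z_a$ for $a\le N$. The argument of $\Theta$ is the same at $\zeta$ and $\tilde\zeta$, since the ratio takes the value $q^{-2}x=1$ on each $\ep_i$. Hence the rows $I$ at $\zeta$ and at $\tilde\zeta$ are proportional. By the shift property, the latter is proportional to the row $(0,N-1,\dots,1,I')$ at $\zeta$. Thus $\cD$ has two proportional rows.\qed

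\noindent{\it Proof of Corollary \ref{basis}.}
Take a shortest linear relation with meromorphic coefficients among solutions, and normalize one coefficient to $1$. Shifting it shows that all coefficients are periodic. So $N^n$ solutions form a basis exactly when their determinant is not identically zero. Now (a) and (c) follow from Theorems \ref{hol}--\ref{nonv}. For the converse in (c), note that a wheel forces $n\ge N$, so some $\bk$ has all $k_j\ge1$.

For (b), suppose that $\xi$ contains a wheel, $u_{a_{s+1}}=q^2p^{-m_s}u_{a_s}$. Then $p^{\sum m_s}=q^{2r}$, so some $m_s\ge1$. The factor $1-q^{-2}p^{m_s}u_{a_{s+1}}/u_{a_s}$ of $E_-(u)$ then vanishes. Hence $E_-(u)\ne0$ excludes wheels.\qed

\section{Example at $N=n=2$ and $x=q^2$}

Let $\bk=(1,1)$ and $y=1$. For $N=2$ we have $\Theta(y)=\vartheta(y^{\ep_0})$, and $\theta(qt)\theta(t/q)=\vartheta(-t/q)/(x;x)_\infty$. The three term identity of Weierstrass gives
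$$
\det\cD=-\frac{u_2}{z_1}\,\vartheta(X/q)^2\,\theta(z_1/z_2)\theta(q^2z_1/z_2)\theta(u_1/u_2)\theta(q^2u_1/u_2).
$$
Theorem \ref{det} becomes
$$
{\det}_\bk\,\cG=X^2\,\vartheta(qX)^2\,\frac{z_2-q^2z_1}{u_2-q^2u_1}.
$$
After the change of normalization this is the determinant of the matrix displayed at the end of \cite[section 7]{N}, which was found by another method. (The value printed there for the determinant has an extra factor $q^2$.) The zero $z_2=q^2z_1$ is a wheel at which $E_+(z)\neq0$.

\section{The extremal component at large weight}\label{secdeep}

We prove Proposition \ref{deep}, using the operators $Y^\pm_j,\phi_j,\psi_j$ of the appendix. The sign $\doteq$ means equality up to a constant which depends only on $q$, $\beta$ and the indices.

Let $w^*$ be a covector of oscillator degree at most $\ell$ on $\cH_\beta$. Let $i_1\le\dots\le i_s\le j$ with $0\le s<n$, and put $\gamma=\beta+\ep_{i_1}+\dots+\ep_{i_s}$. Regard $W=w^*\phi_{i_1}(z_1)\cdots\phi_{i_s}(z_s)$ as a linear form on $\cH_\gamma$. We claim that, if $C$ is large in terms of $\ell$ and $n$,
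\begin{equation}\label{pure}
W\Phi_j(\zeta)\doteq\zeta^{-j-N(\gamma|\ep_j)}\,W\phi_j(z).
\end{equation}
For $j=N-1$ this is (\ref{top}). Assume it for some $j\geq1$ larger than $i_1,\dots,i_s$. The intertwining property gives
$$
\Phi_{j-1}=\zeta(\Phi_jf_j-qf_j\Phi_j).
$$
By (\ref{c1}), the contraction of $\phi_i$ with $Y_j^-(t)$ has degree at most one in $t$ when $i<j$. So $WY^-_j(t)$ contains no power of $t$ above $t^{\ell+n}$. Since $(\alpha_j|\gamma)$ is large, (\ref{ef}) gives $Wf_j=0$.

In $W\phi_j(z)f_j$ the operator $f_j$ acts on $\cH_{\gamma+\ep_{j-1}}$ and brings the power $t^{-(\alpha_j|\gamma)-1}$. There is one more contraction, $1/(1-t/t_0)$ with $t_0=q^{j+1}z$. If a Laurent polynomial $F$ has only negative powers, the coefficient of $t^{-1}$ in $F(t)\sum_{m\ge0}(t/t_0)^m$ is $t_0F(t_0)$. As $:\!\phi_j(z)Y_j^-(t_0)\!:\,=\phi_{j-1}(z)$, we get
$$
W\phi_j(z)f_j\doteq z^{-(\alpha_j|\gamma)}W\phi_{j-1}(z).
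$$
This proves (\ref{pure}) for $j-1$.

Next let $w\in\cH_\beta$ have oscillator degree at most $\ell$, and regard $W'=\psi_{i_s}\cdots\psi_{i_1}w$ as a vector of weight $\gamma$. We have $\Psi^*_{j-1}=\xi^{-1}(e_j\Psi^*_j-q^{-1}\Psi^*_je_j)$, and $Y^+_j(t)W'$ contains no power of $t$ below $t^{-\ell-n}$. The same argument with positive powers of $t$ gives
$$
\Psi_j^*(\xi)W'\doteq\xi^{j+N(\gamma|\ep_j)}\psi_j(u)W'.
$$

For the extremal pair, $I$ increases from the left and $J$ increases from the right. So between $w^*$ and $w$ we may successively replace every $\Phi_{I_a}$ by $\phi_{I_a}$ and every $\Psi^*_{J_a}$ by $\psi_{J_a}$. The monomials which arise, together with the one in the definition of $A_n$, multiply to
$$
{\sf m}^I_J(\beta)\prod_{I_a<I_b}z_b\prod_{J_a>J_b}u_a^{-1}.
$$
Take the trace by (\ref{c2}) and (\ref{trace}). All factors $g$ cancel against those in $A_n$ and $\Omega_n$. The other factors give the infinite products in $r_I$, $r'_J$ and $\cD_{IJ}$. Therefore $f_\beta\equiv c(\beta)f_\beta^\infty\pmod{p^{\ell+1}}$ with a constant $c(\beta)$.

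To find it, set $\xi_{n+1-a}=\omega\zeta_a$ for all $a$. By (\ref{exch}) and Lemma \ref{miki}, $A_n$ is then $L(\zeta_1)\cdots L(\zeta_n)$ composed with the product of R matrices which reverses the order of the $\xi_a$. Only the diagonal operators $L_0$ contribute to the trace. The $(I,J)$ entry of the product of R matrices is $\prod_{J_a>J_b}{\sf b}(\xi_a/\xi_b)$, as one sees by first reversing each run of equal letters of $J$ and then counting inversions. Hence
$$
f_\beta|_{p=0}=\prod_a\omega^{I_a+N(\beta|\ep_{I_a})}\prod_{I_a<I_b}{\sf b}(\zeta_b/\zeta_a).
$$
Substitution gives the same value for $f^\infty_\beta|_{p=0}$. Thus $c(\beta)=1$.\qed

\section{Weyl group symmetry of the determinant}\label{secweyl}

We begin with $U_q(sl_2)$, whose Cartan generator we write as $q^h$.

\begin{lem}\label{sl2}
Let $W,M$ be finite dimensional $U_q(sl_2)$ modules of type one and $O:W\ot M\to M\ot W$ an intertwiner. Put $T(\eta)=\tr_M(\eta^hO)\in{\rm End}\,W$. Then the determinant of $T(\eta)$ on the weight space $W_l$ equals that of $T(\eta^{-1})$ on $W_{-l}$.
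\end{lem}

\pf The power $T(\eta)^r$ has the same form as $T(\eta)$, with $M^{\ot r}$ in place of $M$. So it suffices to compare traces, that is, to show that $\tr_W(\tilde\eta^hT(\eta))$ is invariant under $(\eta,\tilde\eta)\to(\eta^{-1},\tilde\eta^{-1})$.

By complete reducibility we may assume that $W$ and $M$ are irreducible. Extending $O$ by zero, we may then assume that they are tensor powers of ${\bf C}^2$. By Schur--Weyl duality \cite{J} and linearity, we may take for $O$ a Temperley--Lieb diagram, with $W,M$ at the bottom and $M,W$ at the top.

Draw $v_0$ and $v_1$ as upward and downward arrows. The invariant vector and the invariant covector of ${\bf C}^2\ot{\bf C}^2$ both have components $(-q)^{-1/2}$ and $(-q)^{1/2}$ on $v_0\ot v_1$ and $v_1\ot v_0$. So a matrix element of $O$ is a sum over orientations of the strands, in which a clockwise or anticlockwise half turn has weight $(-q)^{\mp1/2}$.

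The two traces identify the ends of $W$, and the ends of $M$, by translations. This turns the diagram into disjoint simple closed curves on a flat torus. The trace is the product over these curves of
$$
(-q)^{\varrho}\eta^m\tilde\eta^{\tilde m}+(-q)^{-\varrho}\eta^{-m}\tilde\eta^{-\tilde m},
$$
where $\varrho$ is the turning number and $(m,\tilde m)$ is the homology class of the curve. A simple closed curve on a torus is either contractible, so that $m=\tilde m=0$, or isotopic to a straight line, so that $\varrho=0$. In both cases its factor is invariant.\qed

\noindent{\it Proof of Proposition \ref{weyl}.}
Fix $i\in{\bf Z}/N$, and let $U_i\simeq U_q(sl_2)$ be generated by $e_i,f_i,t_i^{\pm1}$. Record an affine weight by its principal degree $m$ and its classical part $\gamma$. At level $d$ the simple reflection is then
$$
w_i(x^my^\gamma)=x^my^\gamma\,(xy^{-\alpha_i})^{(\alpha_i|\gamma)+d\delta_{i0}}.
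$$
Decompose $\cH=\bigoplus_cM_c$, where $M_c$ is the sum of the affine weight spaces of some $V(\La_j)$ along one $\alpha_i$-string. Each $M_c$ is a finite dimensional $U_i$ module. On it $x^Dy^H=\tau_c\,\eta^{h_i}$, with a scalar $\tau_c$ and $\eta^2=x^{-1}y^{\alpha_i}$. On a product of $d$ eigenvalues of $x^Dy^H$, the operator $w_i$ inverts $\eta$ and fixes the $\tau_c$.

The diagonal block $A_{cc}$ of $A_n$ on $M_c$ is $U_i$ linear. The map $v_j\mapsto\zeta^{-(\alpha_i|\ep_j)/2}v_j$ is a $U_i$ isomorphism $V_\zeta\to V_1$. We use it to identify the two tensor products of evaluation modules, which multiplies $\det_\bk$ by $X^{(\alpha_i|\sigma)/2}$.

Apply Lemma \ref{sl2} to a finite sum $M$ of the $M_c$, to $O=\bigoplus\tau_cA_{cc}$, and to the sum $W$ of the weight spaces of $V^{\ot n}$ along the $\alpha_i$-string through $\bk$. Each coefficient of the determinant stabilizes as $M$ grows. The scalar $(p)_\infty^{N-1}/\Omega_n$ does not involve $y$ and so commutes with $w_i$. We obtain
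$$
{\det}_{w_i\bk}\,\cG=X^{(\alpha_i|\sigma)}\,w_i\big({\det}_\bk\,\cG\big),
$$
where $w_i\bk$ is $\bk$ with $k_{i-1}$ and $k_i$ exchanged. The exponent $(\alpha_i|\sigma)$ is the increase of principal degree when the reflection is applied to the level zero weight $\sigma$.

The translation by $\mu\in\bar Q$ is a product of simple reflections. It fixes $\bk$, and by \cite[(6.5.2)]{Ka} it acts at level $l$ by
$$
(m,\gamma)\mapsto\big(m+N(\mu|\gamma)+lD(\mu),\ \gamma+l\mu\big).
$$
Composing the relations above, and using this with $l=d$ and $l=0$, we get (\ref{qp}).\qed

\section{Analytic continuation of the trace}\label{cont}

We prove Theorem \ref{hol} by induction on $n$, starting from $\cG_0=\Theta(y)$.
\medskip

\noindent{\bf Step 1: small $x$.}
We first show that the coefficient of $x^m$ in $\tilde\cG$ has degree $O(\sqrt m)$ in each variable and its inverse. For $y$ this holds because $D\ge D(\beta)$ on $\cH_\beta$.

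For $s\in{\bf Z}^{2n}$, multiply the variables $\zeta,\xi$ by $x^{s_1},\dots,x^{s_{2n}}$. Let $v(s)\ge-\infty$ be the infimum of the exponents of $x$ which then occur in the entries of $\tilde\cG$, so that $v(0)\ge0$. With denominators cleared, (\ref{exch}) gives relations for $\tilde\cG$ whose coefficients are Laurent polynomials free of $x$. They hold for each coefficient of $x^m$, and lowest exponents add under multiplication of Laurent polynomials. So an adjacent transposition within either half of $s$ lowers $v$ by at most $C(1+|s|)$. By (\ref{cyc}) the same is true of the move $(s_1,\dots,s_n)\to(s_2,\dots,s_n,s_1+1)$ and of its inverse, in either half. Any $s$ is reached from $0$ by $O(|s|)$ moves through points of size $O(|s|)$. Hence $v(s)\ge-C'|s|^2$. Taking one entry of $s$ equal to $\pm\lceil\sqrt m\,\rceil$ and the others zero gives the degree bound.

Each $\Phi_j$, $\Psi^*_j$ is a finite combination of products of the operators (\ref{ef}) and (\ref{top}). So for $|\zeta_1|\gg\dots\gg|\xi_n|$ the trace is a finite sum of integrals of (\ref{trace}), times a theta series, over circles independent of $x$. Thus, for some $\varepsilon>0$, $\tilde\cG$ converges for $|x|<\varepsilon$ uniformly on a small polydisc in ${\bf T}$. On any compact subset of ${\bf T}$, a Laurent polynomial of degree $O(\sqrt m)$ is at most $e^{O(\sqrt m)}$ times its maximum on this polydisc. Therefore $\tilde\cG$ is holomorphic on $\{|x|<\varepsilon\}\times{\bf T}$.

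Call a function {\it good} if it continues holomorphically to $\{0<|x|<1\}\times{\bf T}$ outside a finite union of sets $\{\chi\in cx^{\bf Z}\}$, where $\chi$ is a nonconstant monomial on ${\bf T}$ and $c\in{\bf C}^*$. Such a union is an analytic hypersurface, and each of its irreducible components meets $\{|x|<\varepsilon\}$. If $\tilde\cG$ is good, its negative Laurent coefficients in a transversal coordinate vanish on an open part of each component. By the identity theorem they vanish at all smooth points of the hypersurface, and the remaining set has codimension two. So $\tilde\cG$ is holomorphic everywhere. It thus suffices to prove that $\cG$ is good.
\medskip

\noindent{\bf Step 2: restriction to $\xi_n=\omega\zeta_n$.}
Let $S$ be this restriction of $\cG_n$, on the weight subspace $\bk$. There
$$
\frac{\Omega_n}{\Omega_{n-1}}=\prod_{r\ge1}\prod_{a<n}\frac{g(qp^rz_a/z_n)g(q^{-1}p^ru_a/u_n)}{g(p^rz_a/u_n)g(p^ru_a/z_n)}.
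$$
With Lemma \ref{miki}, this shows that each coefficient of $x^m$ in $S$ is a polynomial in $\zeta_n^{-1}$. Let $x$ be small and let the other variables lie in a suitable open set. Then the series converges on a circle $|\zeta_n|=c$, and hence outside it by the maximum principle. So $S=\sum_{r\ge0}S_r\zeta_n^{-r}$ near infinity, with
$$
S_0=\sum_j\omega^j\,\cG_{n-1}(\zeta'|\xi'|y\omega^{N\ep_j})\ot E_{jj},
$$
where $E_{jj}$ is the matrix unit. This is good by induction.

By (\ref{shift}), $S(x\zeta_n)=K_n(\zeta)S(\zeta_n)K_n(\xi)^{-1}$. Write the right hand side as $\sum_{r\ge0}\zeta_n^{-r}{\cal K}_rS$. Then
$$
(x^{-r}-{\cal K}_0)S_r=\sum_{l<r}{\cal K}_{r-l}S_l .
$$
At $\zeta_n=\infty$ the matrix $K_n$ is diagonal, with entries $y^{\ep_{I_n}}q^{n-k_{I_n}}$. So ${\cal K}_0$ is diagonal with eigenvalues $y^{\ep_i-\ep_j}q^{k_j-k_i}$, which equal $1$ for $i=j$. Exclude the sets on which an eigenvalue with $i\ne j$ lies in $x^{\bf Z}$. Then the inverses $(x^{-r}-{\cal K}_0)^{-1}$, $r\ge1$, are locally uniformly bounded for $0<|x|<1$. Hence $\|S_r\|\le C^{r+1}$ locally uniformly, and the series converges for large $\zeta_n$. The difference equation continues it to all $\zeta_n$, away from the shifted poles of the R matrices. Thus $S$ is good. By (\ref{exch}), so is the restriction of $\cG$ to $\xi_n=\omega\zeta_a$ for each $a$.
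\medskip

\noindent{\bf Step 3: interpolation.}
Consider $F(\xi_n)=\tilde\cG/\prod_{a=1}^n\theta(u_n/qz_a)$. By (\ref{shift}), $F(x\xi_n)=F(\xi_n)B(\xi_n)$, where
$$
B=X^{1-N}\prod_{a=1}^n\Big(-\frac{u_n}{qz_a}\Big)\prod_{a<n}\frac{1-q^{-2}u_a/u_n}{1-q^{-2}u_n/u_a}\ K_n(\xi)^{-1}.
$$
Near $\xi_n=0$ and $\xi_n=\infty$ the matrices $K_n(\xi)^{\pm1}$ are bounded, and the scalar behaves like $\xi_n^{1-N+Nn-N(n-1)}=\xi_n$. So $\|B^{\pm1}\|\le C|\xi_n|^{\pm1}$ there.

Let $0<|x|<\varepsilon$ and let the other variables be generic. Then $F\to0$ on suitable circles $|\xi_n|=c|x|^m$ as $m\to\pm\infty$. Its poles are at most simple and lie at $\eta=x^m\omega\zeta_a$, where $m\in{\bf Z}$, $\omega^N=q$, $1\le a\le n$. Cauchy's formula and the difference equation give
$$
F(\xi_n)=\sum_\eta\frac{{\rm Res}_\eta F}{\xi_n-\eta},\qquad {\rm Res}_{x\eta}F=x\,({\rm Res}_\eta F)B(\eta).
$$
The residues with $m=0$ are good by Step 2. The second formula continues all the others, outside a single set of the allowed kind. By the bounds on $B^{\pm1}$, they decrease faster than any geometric sequence as $m\to\pm\infty$, locally uniformly for $0<|x|<1$. So the sum is good, and hence $\cG$ is good.\qed

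\section{Discussion}

The trace is a fundamental matrix of (\ref{qkz}) for all values of the parameters. This includes the special twists at which hypergeometric solutions take values in the singular vectors, as was expected in \cite[section 11]{N}.

One point is left open. If $x\ne q^2$ and $\zeta$ contains a wheel, with $E_+(z)\ne0$, the rows form a basis exactly when no $Z_\bk(\zeta|\cdot|y)$ vanishes identically. We have not reduced this criterion to a combinatorial one. Traces with unequal numbers of type I and type II operators, and modules other than $V$, are not treated here.

\appendix
\section{Boson expression and contractions}

We use the following results of \cite{FJ,Ko}, which are collected in \cite[appendices B--D]{N}. There are operators $Y^\pm_j(t)$, $1\le j\le N$, on ${\cal B}$. Each is an exponential of creation operators, in positive powers of $t$, times an exponential of annihilation operators, in negative powers of $t$. The power of $t$ records the change of oscillator degree. For $1\le j\le N-1$ we have on $\cH_\gamma$
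\begin{equation}\label{ef}
e_j=\pm\oint\frac{dt}{2\pi i}\,t^{(\alpha_j|\gamma)}Y_j^+(t),\qquad
f_j=\pm\oint\frac{dt}{2\pi i}\,t^{-(\alpha_j|\gamma)}Y_j^-(t),
\end{equation}
with signs depending only on $j,\gamma$. Between $\cH_\gamma$ and $\cH_{\gamma+\ep_{N-1}}$ we have, up to constants depending on $\gamma$,
\begin{equation}\label{top}
\Phi_{N-1}(\zeta)=\zeta^{-m}Y^-_N(q^{N+1}z),\qquad\Psi^*_{N-1}(\xi)=\xi^{m}Y_N^+(q^{N+1}u),
\end{equation}
where $m=N-1+N(\gamma|\ep_{N-1})$.

The contraction of $O_1(t_1)$ with $O_2(t_2)$ is the power series $C(t)$ in $t=t_2/t_1$ such that $O_1O_2=C(t):\!O_1O_2\!:$. Those different from $1$ are as follows.
$$
\begin{array}{c|ccc}
 & i=j<N & |i-j|=1 & i=j=N\\ \hline
Y_i^\mp Y_j^\mp & (1-t)(1-q^{\pm2}t) & (1-q^{\pm1}t)^{-1} & g(q^{\pm1}t)\\
Y_i^\pm Y_j^\mp & (1-qt)^{-1}(1-q^{-1}t)^{-1} & 1-t & g(t)^{-1}
\end{array}
$$
For $0\le j\le N-1$ we put
$$
\phi_j(z)=\ :\!\prod_{k=j+1}^NY^-_k(q^{k+1}z)\!:,\qquad\psi_j(u)=\ :\!\prod_{k=j+1}^NY^+_k(q^{k+1}u)\!: .
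$$
Their contractions are telescoping products of entries of the table. For $1\le j\le N-1$, the contraction of $\phi_i(z)$ with $Y^-_j(q^{j+1}zs)$ (upper sign), and of $Y_j^+(q^{j+1}u/s)$ with $\psi_i(u)$ (lower sign), is
\begin{equation}\label{c1}
(1-s)^{-1}\quad(j=i),\qquad1-q^{\pm2}s\quad(j=i+1),\qquad1\quad(\mbox{otherwise}).
\end{equation}
Furthermore
\begin{equation}\label{c2}
\begin{array}{c|ccc}
 & i<j & i=j & i>j\\ \hline
\phi_i\phi_j & g(qt)/(1-q^2t) & g(qt) & g(qt)/(1-t)\\
\psi_i\psi_j & g(q^{-1}t)/(1-t) & g(q^{-1}t) & g(q^{-1}t)/(1-q^{-2}t)\\
\phi_i\psi_j,\ \psi_i\phi_j & (1-qt)/g(t) & 1/g(t) & (1-q^{-1}t)/g(t)
\end{array}
\end{equation}
Finally, let $O_a(t_a)$ be any of these operators, with contractions $C_{ab}$, and let $\hat\ell$ be the oscillator degree. The standard trace formula \cite{JM} is
\begin{equation}\label{trace}
\tr_{\cal B}\big(p^{\hat\ell}\,O_1(t_1)\cdots O_s(t_s)\big)=(p)_\infty^{1-N}\prod_{a<b}C_{ab}(t_b/t_a)\prod_{r\ge1}\prod_{a,b}C_{ab}(p^rt_b/t_a).
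\end{equation}

\begin{thebibliography}{99}
\bibitem{DO} Date, E. and Okado, M., Calculation of excitation spectra of the spin model related with the vector representation of the quantized affine algebra of type $A^{(1)}_n$, Int. J. Mod. Phys. A {\bf 9} (1994) 399--417.
\bibitem{DSZ} Di Francesco, P., Saleur, H. and Zuber, J.-B., Relations between the Coulomb gas picture and conformal invariance of two-dimensional critical models, J. Stat. Phys. {\bf 49} (1987) 57--79.
\bibitem{EV} Etingof, P. and Varchenko, A., Dynamical Weyl groups and applications, Adv. Math. {\bf 167} (2002) 74--127.
\bibitem{FJMM} Feigin, B., Jimbo, M., Miwa, T. and Mukhin, E., Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials, Int. Math. Res. Not. (2003) 1015--1034.
\bibitem{FJ} Frenkel, I. and Jing, N., Vertex representations of quantum affine algebras, Proc. Natl. Acad. Sci. USA {\bf 85} (1988) 9373--9377.
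\bibitem{FR} Frenkel, I. and Reshetikhin, N., Quantum affine algebras and holonomic difference equations, Commun. Math. Phys. {\bf 146} (1992) 1--60.
\bibitem{J} Jimbo, M., A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. {\bf 11} (1986) 247--252.
\bibitem{JM} Jimbo, M. and Miwa, T., Algebraic analysis of solvable lattice models, CBMS Regional Conference Series in Math. {\bf 85}, AMS (1995).
\bibitem{Ka} Kac, V., Infinite dimensional Lie algebras, third edition, Cambridge Univ. Press (1990).
\bibitem{Kor} Korepin, V., Calculation of norms of Bethe wave functions, Commun. Math. Phys. {\bf 86} (1982) 391--418.
\bibitem{Ko} Koyama, Y., Staggered polarization of vertex models with $U_q(\widehat{sl}(n))$ symmetry, Commun. Math. Phys. {\bf 164} (1994) 277--291.
\bibitem{M} Miki, K., Creation/annihilation operators and form factors of the XXZ model, Phys. Lett. A {\bf 186} (1994) 217--224.
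\bibitem{MTT} Miwa, T., Takeyama, Y. and Tarasov, V., Determinant formula for solutions of the quantum Knizhnik--Zamolodchikov equation associated with $U_q(sl_n)$ at $|q|=1$, Publ. RIMS {\bf 35} (1999) 871--892.
\bibitem{N} Nakayashiki, A., Trace construction of a basis for the solution space of $sl_N$ qKZ equation, math/9902139. References are to the numbering of the arXiv version.
\bibitem{NPT} Nakayashiki, A., Pakuliak, S. and Tarasov, V., On solutions of the KZ and qKZ equations at level zero, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 71} (1999) 459--496.
\bibitem{T} Tarasov, V., Completeness of the hypergeometric solutions of the qKZ equation at level zero, math/9811048.
\bibitem{TV} Tarasov, V. and Varchenko, A., Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, Ast\'erisque {\bf 246} (1997) 1--135.
\end{thebibliography}
\end{document}
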